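\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb,esint,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Hamilton's matrix estimate under a lower Ricci bound]{Hamilton's matrix estimate for the heat equation under a lower Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove Hamilton's matrix Harnack estimate in $L^p$, $p<2$, on noncollapsed closed manifolds whose Ricci curvature is bounded below, with an arbitrarily small loss in the power of time. There is no loss if the sectional curvature is bounded below, and the estimate is false for $p>2$. Under a two-sided Ricci bound it holds in weak $L^4$. Among manifolds with a lower sectional bound and almost Euclidean small balls, the pointwise estimate holds exactly when the metric is uniformly Lipschitz in harmonic coordinates. The main tool is a second variation formula for the Brownian bridge, in which the Li-Yau inequality takes the place of a bound on $\n\Ric$.
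\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$, and let $u$ be a positive solution of
\begin{equation}\label{heat}
\partial_tu=\Delta u\qquad\text{on }M\times(0,1].
\end{equation}
Li and Yau \cite{LY} showed that $\Delta\ln u+\frac n{2t}\ge0$ when $\Ric\ge0$. Hamilton found the matrix inequality of which this is the trace.

\begin{theorem}[\cite{Ha}]
If $M$ has nonnegative sectional curvature and parallel Ricci curvature, then
\[
\n^2\ln u+\frac1{2t}\,g\ge0 .
\]
\end{theorem}

He also treated general closed manifolds, with an error term depending on $u$, on the curvature tensor and on $\n\Ric$. Cao and Ni \cite{CN} proved a K\"ahler version in which $\n\Ric$ plays no role. Building on Zhang's estimate $\Delta\ln u\ge-C/t$ \cite{Z}, Li and Zhang \cite{LZ} put the general case in the form
\begin{equation}\label{ham}
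\n^2\ln u+\frac{\gamma}{t}\,g\ge0,\qquad 0<t\le1 .
\end{equation}
Qin and Zhang \cite{QZ} then showed that $\gamma$ depends only on $n$, the diameter, a lower volume bound and a two-sided bound on the sectional curvature. Related recent estimates are in \cite{CY,GP}.

The trace of \eqref{ham} needs only a lower Ricci bound and a diameter bound. Our aim is to find how much of the matrix estimate survives under a lower Ricci bound, and what exactly is needed for the rest. Put
\[
Q=\max\{0,-\lambda_{\min}(\n^2\ln u)\},\qquad \kappa(x)=\max\{0,-\min\sec_x\},
\]
so that \eqref{ham} reads $Q\le\gamma/t$. We consider manifolds with
\begin{equation}\label{class}
\Ric\ge-K,\qquad \diam M\le D,\qquad |B(x,1)|\ge v_0\quad\text{for all }x .
\end{equation}
The main result is the following.

\begin{theorem}\label{main}
Assume \eqref{class} and let $1\le p<2$. For every positive solution of \eqref{heat}, every $t\in(0,1]$ and every $\varepsilon>0$,
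\begin{align}
\|Q(\cdot,t)\|_{L^p}&\le \frac{C(n,K,D,v_0,p,\varepsilon)}{t^{1+\varepsilon}},\label{ma}\\
\|Q(\cdot,t)\|_{L^p}&\le \frac{C(n,K,D,v_0,p)}{t}\Big(1+\int_M\kappa\Big)^{1/2}.\label{mb}
\end{align}
For $p>2$ there is no bound for $\|Q(\cdot,1)\|_{L^p}$ in terms of $n,K,D,v_0,p$, even if $\sec\ge0$.
\end{theorem}

In particular, if the upper curvature bound is deleted from the hypotheses of \cite{QZ}, then \eqref{ham} persists in $L^p$ for $p<2$ and fails for $p>2$. The heat kernel of a flat torus shows that $t^{-1}$ cannot be improved. It also shows that the theorem is one-sided, since there $\|\n^2\ln u\|_{L^p}$ has order $t^{-2+1/p}$. For $p=1$ we do get bounds for the whole Hessian, because $|\n^2\ln u|\le\Delta\ln u+2nQ$. We do not decide the case $p=2$, nor whether $\varepsilon=0$ is allowed in \eqref{ma}.

A two-sided Ricci bound gives more, still with no hypothesis on the sectional curvature.

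\begin{theorem}\label{four}
Assume \eqref{class} and $\Ric\le K$. For every positive solution of \eqref{heat}, $t\in(0,1]$ and $\gamma>0$,
\[
|\{x:\ Q(x,t)>\gamma/t\}|\le C(n,K,D,v_0)\,\gamma^{-4}.
\]
\end{theorem}

The last result concerns the pointwise estimate. Let $r_h(z)$ be the supremum of those $r\le1$ for which there is a harmonic chart, centered at $z$ and onto the Euclidean ball of radius $r$, in which $\frac12I\le(g_{ij})\le2I$ and $r|\partial g_{ij}|\le1$.

\begin{theorem}\label{point}
Let $\sec\ge-K$, $\diam M\le D$ and $0<r_0\le1$.

(a) If $r_h\ge r_0$ on $M$, then \eqref{ham} holds for all positive solutions with $\gamma=\gamma(n,K,D,r_0)$.

(b) There is $\delta_n>0$ with the following property. Suppose that $Kr_0^2\le\delta_n$ and $|B(z,r_0)|\ge(1-\delta_n)\omega_nr_0^n$. If \eqref{ham} holds for all positive solutions, then $r_h(z)\ge c(n,K,D,r_0,\gamma)>0$.
\end{theorem}

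Part (a) contains the theorem of \cite{QZ}, whose hypotheses bound $r_h$ from below \cite{An}. It also covers families whose curvature is unbounded in every $L^q$, $q>1$. An example is given by the metrics $e^{2\varphi}|dz|^2$ on $S^2$, with $\varphi$ a radial mollification of $-2\ln^+|z|$. Thin flat tori show that (b) needs a volume hypothesis.

Here is the idea of the proof. The evolution equation of $\n^2\ln u$ contains $\n\Ric$, and we do not use it. Instead we use the fact that the densities $w$ of the Brownian bridge minimize kinetic energy plus Fisher information; see \cite{CGP,GLR}, and \cite{Con,GT} for second order calculus along such bridges. We displace the bridge along a vector field $X$. In the second variation, the dangerous term is $\Ric(X,X)\Delta\ln w$. Since $w$ is a product of a forward and a backward heat solution, the Li-Yau inequality bounds this term on the side we need. The full curvature tensor enters only through integrals against gradients, as in Gigli's weak formulation \cite{Gi}. We bound these by an induction on scales. The fields $X$ come from the harmonic charts of Cheeger, Colding, Jiang and Naber \cite{CC1,CJN}. The failure for $p>2$ is due to cone points, as in the work of De Philippis and N\'u\~nez-Zimbr\'on \cite{DN} on Calder\'on-Zygmund inequalities.

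We end with some notation. The heat kernel is $G_s(x,y)$ and the heat semigroup is $P_s$. We write $|E|$ for the volume of a set $E$, and $\omega_n$ for that of the Euclidean unit ball. The sign of $R$ is such that $R(X,Y,X,Y)\ge0$ on the sphere. We put
\[
\Gamma_s(x,y)=|B(x,\sqrt s)|^{-1}e^{-d^2(x,y)/8s}.
\]
Integrals without a domain are over $M$. The constants $C,c$ may vary, but never depend on $u$ or $t$. The known estimates that we use are collected in the appendix.

\section{proof of Theorem \ref{main}}

After a translation in time, we may assume that $t$ is smaller than a constant $t_0\le1/4$ of our choice. The proof has six steps. The first three do not use $v_0$.

\medskip
{\it Step 1. A second variation inequality.}

Fix $x$ and $t$. For $t^2\le s\le t/2$ define
\[
f=\ln u(\cdot,t-s),\qquad w=\frac{G_s(x,\cdot)\,u(\cdot,t-s)}{u(x,t)},\qquad \theta=\n\ln w,\qquad \beta=2\n f-\theta .
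\]
Then $\int w=1$, $\partial_sw+\dv(w\beta)=0$ and $\partial_sf=-\Delta f-|\n f|^2$. If $\varrho>0$ and $\partial_s\varrho+\dv(\varrho V)=0$, integration by parts gives
\[
\frac d{ds}\int\varrho\big(f-\tfrac12\ln\varrho\big)=\int\varrho\Big[\tfrac14\big(|V|^2+|\n\ln\varrho|^2\big)-\big|\n f-\tfrac12(V+\n\ln\varrho)\big|^2\Big].
\]
The last square vanishes for $(\varrho,V)=(w,\beta)$. Let $s_0=t^2<s_1\le t/2$. It follows that $(w,\beta)$ minimizes
\[
\mathcal A=\int\varrho\big(f-\tfrac12\ln\varrho\big)\Big|_{s_0}+\frac14\int_{s_0}^{s_1}\!\!\int\varrho\big(|V|^2+|\n\ln\varrho|^2\big)
\]
among all such pairs with $\varrho=w$ at $s_1$.

Let $X$ be a smooth vector field. Put $\phi=(s_1-s)/(s_1-s_0)$, $Y=\phi X$ and $A=\n Y$. For small $\epsilon$, the maps $\Phi(y)=\exp_y(\epsilon Y)$ are diffeomorphisms. Take for $\varrho$ the push-forward of $w$ by $\Phi$, and define $V$ by
\[
V\circ\Phi=J:=\partial_s\Phi+d\Phi(\beta).
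\]
With $\bar g=\Phi^*g$ and $\ell=\ln\det d\Phi$, a change of variables gives
\[
\mathcal A=\int w\big(f\circ\Phi-\tfrac12\ln w+\tfrac12\ell\big)\Big|_{s_0}+\frac14\int_{s_0}^{s_1}\!\!\int w\big(|J|^2+|d\ln w-d\ell|_{\bar g}^2\big).
\]
Let a prime denote $\partial_\epsilon$ at $\epsilon=0$. Since $d\Phi(\xi)$ and $J$ are Jacobi fields in $\epsilon$,
\begin{gather*}
\bar g'=A+A^T,\qquad \bar g''=2A^TA-2R(\cdot,Y,\cdot,Y),\\
\ell'=\dv Y,\qquad \ell''=-\Ric(Y,Y)-\tr A^2,\\
(|J|^2)''=2|\dot\phi X+\n_\beta Y|^2-2R(\beta,Y,\beta,Y).
\end{gather*}
Moreover
\[
\big(|d\ln w-d\ell|_{\bar g}^2\big)''=\big(2(\bar g')^2-\bar g''\big)(\theta,\theta)+4\bar g'(\theta,\n\ell')+2|\n\ell'|^2-2\langle\theta,\n\ell''\rangle ,
\]
and $-\int w\langle\theta,\n\ell''\rangle=\int w\,\ell''(\Delta\ln w+|\theta|^2)$. Therefore $\mathcal A''\ge0$ becomes
\begin{equation}\label{var}
\begin{aligned}
-\int w\,\n^2f(X,X)\Big|_{s_0}\le{}&-\frac12\int w\big(\Ric(X,X)+\tr A^2\big)\Big|_{s_0}\\
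&+\frac12\int_{s_0}^{s_1}\!\!\int w\Big[|\dot\phi X+\n_\beta Y|^2+\phi^2\mathcal R(X)-\Ric(Y,Y)\Delta\ln w+\mathcal E\Big],
\end{aligned}
\end{equation}
where
\begin{gather*}
\mathcal R(X)=R(\theta,X,\theta,X)-R(\beta,X,\beta,X)-\Ric(X,X)|\theta|^2,\\
|\mathcal E|\le C_n|\n X|^2\big(|\theta|^2+|\Delta\ln w|\big)+C_n|\n\dv X|^2 .
\end{gather*}

\medskip
{\it Step 2. The matrix estimate on average.}

Put $\Xi=1+t^2d^2(x,\cdot)/s^2$. By \eqref{A2} and \eqref{A3}, the latter applied to both $u$ and $G$,
\begin{equation}\label{wb}
-\Delta\ln w\le\frac Cs,\qquad \int w|\theta|^2=-\int w\Delta\ln w\le\frac Cs,\qquad |\theta|^2+|\beta|^2+|\Delta\ln w|\le\frac{C\,\Xi}{t^2}.
\end{equation}
We claim that $m_s(x,y)=w(y)+\Gamma_s(x,y)$ satisfies
\begin{equation}\label{m}
\sup_{B(y,2t)}w\,\Xi\le C\,m_s(x,y),\qquad \int m_s(x,y)\,dy+\int m_s(x,y)\,dx\le C .
\end{equation}
Let $L$ be a large constant, and note that $t\le s/t$. If $d(x,y)\le Ls/t$, then $\Xi\le C$ and $|\theta|\le C/t$ on $B(y,2t)$, so the supremum is at most $Cw(y)$. If $d(x,y)>Ls/t$, we use $w\le Ce^{Cd(x,\cdot)/t}G_s(x,\cdot)$, which follows from \eqref{A3}. By \eqref{A1}, the supremum is then at most $C\Gamma_s(x,y)$.

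For the second claim only $\int w(y)\,dx$ needs attention. We have
\[
(\partial_s-\Delta)e^{-f}=2e^{-f}\Delta f\ge-\frac Ct\,e^{-f},\qquad 0\le s\le t/2 .
\]
So the maximum principle gives $\int w(y)\,dx=u(y,t-s)\,P_s\big(1/u(\cdot,t)\big)(y)\le C$. This proves \eqref{m}.

Now let $X_1,\dots,X_n$ be smooth vector fields with $\sum|X_i|^2\le1$, and set
\[
e=\sum_i\big(|X_i|^2+|\n X_i|^2+t^2|\n\dv X_i|^2\big).
\]
From here on $X=\sum a_iX_i$, with $a\in\R^n$ constant and $|a|\le1$. Let $k\ge0$ be a function such that, for all $x$, $s$ and $a$,
\begin{equation}\label{k}
\int w\,\mathcal R(X)\le\frac C{t^2}E(s),\qquad\text{where}\quad E(s)=\int m_s(x,\cdot)\,(e+k).
\end{equation}
Writing $\Ric(X,X)$ in an orthonormal basis containing $\theta/|\theta|$, we see that $\mathcal R(X)\le n\kappa|X|^2(|\theta|^2+|\beta|^2)$. Hence \eqref{k} holds if $k=\kappa$ on the supports of the $X_i$. A second choice of $k$ will appear in Step 5.

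By \eqref{wb} and $\Ric\ge-K$,
\[
-\Ric(Y,Y)\Delta\ln w\le\frac Cs\big(\Ric(X,X)+K|X|^2\big)+K|X|^2|\Delta\ln w| .
\]
The identity $\Ric(X,X)=\dv\big(\n_XX-(\dv X)X\big)+(\dv X)^2-\tr\big((\n X)^2\big)$ and the middle estimate of \eqref{wb} give
\[
\int w\,\Ric(X,X)\le CE+C(E/s)^{1/2}.
\]
We bound the remaining terms of \eqref{var} by \eqref{wb}, \eqref{m} and \eqref{k}, and obtain
\[
-\int w\,\n^2f(X,X)\Big|_{s_0}\le\frac1{s_1-s_0}+CE(s_0)+C\int_{s_0}^{s_1}\Big(\frac E{t^2}+\frac{E^{1/2}}{s^{3/2}}\Big)ds .
\]
Given $\lambda\ge1$, take $s_1=s_0+t/4\lambda$. Let $\mathcal K$ be the operator with kernel
\[
m_{s_0}+\fint_{s_0}^{s_1}m_s\,ds+t\int_{s_0}^{s_1}s^{-3/2}m_s\,ds .
\]
It does not depend on the $X_i$. By \eqref{m}, its norm on each $L^q$, $1\le q\le\infty$, is at most $C$. We use $E^{1/2}\le\lambda+E/\lambda$ and
\begin{equation}\label{XX}
|XXf-\n^2f(X,X)|\le C|\n X|/t
\end{equation}
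to conclude, when $\lambda\le1/t$, that
\begin{equation}\label{avg}
-t\int w\,XXf\Big|_{s_0}\le C\lambda+\frac C\lambda\,\mathcal K(e+k)(x).
\end{equation}
This also holds when $\lambda>1/t$. Indeed, the left side equals $t\int w\,Xf\,(\dv X+\langle X,\theta\rangle)$, which is at most $CE(s_0)^{1/2}+C/t$.

\medskip
{\it Step 3. Removing the average.}

Let $u_1=u(\cdot,t-t^2)$ and $P=P_{t^2}$. With $b=X\ln u(x,t)$ we have
\[
(X-b)^2u=u\,XX\ln u\ \text{ at }(x,t),\qquad (X-b)^2u_1\ge u_1\,XX\ln u_1\ \text{ on }M .
\]
Since $u(\cdot,t)=Pu_1$, this implies
\begin{equation}\label{com}
XX\ln u(x,t)\ge\int w\,XXf\Big|_{s_0}+\frac{[X^2,P]u_1(x)-2b\,[X,P]u_1(x)}{u(x,t)} .
\end{equation}
Put $\mathcal C_i=[X_i,P]$, so that $[X_iX_j,P]=X_i\mathcal C_j+\mathcal C_iX_j$. Define
\[
Z=e^{1/2}+\frac1{u_1}\sum_{i,j}\big(|\mathcal C_iu_1|+t|\n\mathcal C_iu_1|+t|\mathcal C_iX_ju_1|\big).
\]
By \eqref{A3}, $|b|\le C/t$, and $u(\cdot,t')$ is comparable to $u_1$ for $t-t^2\le t'\le t$. So \eqref{XX}, \eqref{avg} and \eqref{com} give our basic pointwise inequality: for every $\lambda\ge1$,
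\begin{equation}\label{key}
t\,Q_X\le C\lambda+\frac C\lambda\,\mathcal K(e+k)+CZ,\qquad\text{where}\quad Q_X=\max_{|a|\le1}\big(-\n^2\ln u(X,X)\big).
\end{equation}
We next show that
\begin{equation}\label{Z}
\int Z^2\zeta^2\le C\int e\,\zeta^2\qquad\text{whenever }\zeta>0\text{ and }|\n\ln\zeta|\le1/t .
\end{equation}
Let $\omega=\zeta/u_1$, $\|\psi\|^2=\int|\psi|^2\omega^2$ and $\mathcal N^2=\int e\zeta^2$. Note that $|\n\ln\omega|\le C/t$. For a smooth function $v$, put $\psi=X_iP_\sigma v-P_\sigma X_iv$, $0\le\sigma\le t^2$. It vanishes at $\sigma=0$. By the variation formula for the Laplacian,
\[
(\partial_\sigma-\Delta)\psi=\dv F+F_0,\qquad F=-(\mathcal L_{X_i}g)(\n P_\sigma v),\qquad F_0=\langle\n\dv X_i,\n P_\sigma v\rangle .
\]
Thus $|F|+t|F_0|\le Ce^{1/2}|\n P_\sigma v|$.

If $|v|\le Cu_1$, then $|\n P_\sigma v|\le C\sigma^{-1/2}u_1$ by \eqref{A4}. Duhamel's formula, \eqref{A4} and Schur's test give
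\[
\|\mathcal C_iv\|\le C\mathcal N\int_0^{t^2}\big((t^2-\sigma)^{-1/2}+t^{-1}\big)\sigma^{-1/2}\,d\sigma\le C\mathcal N .
\]
This applies to $v=u_1$ and to $v=tX_ju_1$.

It remains to bound $\n\mathcal C_iu_1$. For $v=u_1$, \eqref{A3} gives $t\|F\|+t^2\|F_0\|+t^3\|\partial_\sigma F\|\le C\mathcal N$. The field $W=\n\psi+F$ has $\dv W=\partial_\sigma\psi-F_0$. Hence
\begin{align*}
\frac12\frac d{d\sigma}\|W\|^2&=-\int\omega^2\,\partial_\sigma\psi\,\big(\partial_\sigma\psi-F_0+2\langle\n\ln\omega,W\rangle\big)+\int\omega^2\langle W,\partial_\sigma F\rangle\\
&\le Ct^{-2}\|W\|^2+Ct^{-4}\mathcal N^2 .
\end{align*}
By Gronwall's inequality $t\|\n\mathcal C_iu_1\|\le C\mathcal N$, and \eqref{Z} is proved.

\medskip
{\it Step 4. The curvature tensor at a given scale.}

For small $\rho>0$ define
\[
\kappa_\rho(y)=\rho^{-n}\sup\int\psi\,R(\n v_1,\n v_2,\n v_3,\n v_4).
\]
Here $\psi$ ranges over Lipschitz functions vanishing outside $B(y,\rho)$ with $|\psi|+\rho|\n\psi|\le1$. The $v_i$ range over functions that are smooth near the closure of $B(y,2\rho)$ and satisfy $|\n v_i|+\rho|\Delta v_i|\le1$ on that ball. The function $\kappa_\rho$ is lower semicontinuous. The Ricci identity, one integration by parts and \eqref{A5} show that $\kappa_\rho\le C\rho^{-2}$. We claim that for each $\varepsilon>0$,
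\begin{equation}\label{curv}
I(\rho):=\int\kappa_\rho\le C_\varepsilon\,\rho^{-\varepsilon}.
\end{equation}
We will use the partition of unity
\[
\varphi^\rho_y(\cdot)=\frac{(\rho-d(y,\cdot))_+}{\int(\rho-d(y',\cdot))_+\,dy'},\qquad \int\varphi^\rho_y\,dy=1,\qquad |\varphi^\rho_y|+\rho|\n\varphi^\rho_y|\le C\rho^{-n}.
\]
Let $\alpha\le1/10$ and $\eta\le\eta(n,\alpha)$ be as in Lemma \ref{chart}; both will be fixed below. Put $\rho'=\alpha\rho$. Let $B=B(z,r)$ be a good ball with $r\ge40\rho$. Let $h$ be its harmonic map and $S_{ij}=\langle\n h_i,\n h_j\rangle$.

First we test the curvature on the functions $h_i$. Write $\n^2_{jl}v=\n^2v(\n h_j,\n h_l)$. Expanding the Hessians and using the Ricci identity, we find
\begin{equation}\label{RS}
2R(\n h_i,\n h_j,\n h_k,\n h_l)=\n^2_{jl}S_{ik}+\n^2_{ik}S_{jl}-\n^2_{jk}S_{il}-\n^2_{il}S_{jk}+O(|\n^2h|^2).
\end{equation}
Let $\chi\ge0$ be a Cheeger-Colding cutoff \cite{CC1}: it is supported in $B$, equals $1$ on $B(z,r/2)$, and satisfies $\chi+r|\n\chi|+r^2|\Delta\chi|\le C$. For $|a|\le2$, Bochner's formula shows that $v=|\n(a\cdot h)|^2$ has $\Delta v\ge-C$. Therefore $\int\chi|\Delta v|\le\int v\Delta\chi+Cr^n\le Cr^{n-2}$. By polarization, $U=\chi S$ satisfies
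\[
r^{-2}\|U\|_{L^1}+\|\Delta U\|_{L^1}+\|\n U\|_{L^2}^2\le Cr^{n-2}.
\]
Split $U=U_1+U_2$, where
\[
U_1=P_{\rho'^2}U=P_{r^2}U-\int_{\rho'^2}^{r^2}P_s\Delta U\,ds,\qquad U_2=-\int_0^{\rho'^2}P_s\Delta U\,ds .
\]
By \eqref{A6}, and since $P_s$ decreases the Dirichlet energy, the function
\[
k_B=\big(|\n^2U_1|+|\n U_2|/\rho'+|\n U_2|^2+|\n^2h|^2\big)1_B
\]
has $\int k_B\le Cr^{n-2}\ln(1/\rho')$. Let $\psi$ vanish outside a ball $B(y',\rho')\subset B(z,r/2)$, with $|\psi|+\rho'|\n\psi|\le1$. We insert $S=U_1+U_2$ in \eqref{RS} and integrate the terms containing $U_2$ by parts once. This gives
\begin{equation}\label{hh}
\Big|\int\psi\,R(\n h_i,\n h_j,\n h_k,\n h_l)\Big|\le C\int_{B(y',\rho')}k_B .
\end{equation}

Now let $y\in B(z,r/4)$, and let $\psi,v_i$ be admissible for $\kappa_\rho(y)$. Write $\psi=\int\psi\varphi^{\rho'}_{y'}\,dy'$, where only $y'\in B(y,3\rho/2)$ contribute. For each such $y'$, split $v_i=c_i\cdot Th+\tilde v_i$ by Lemma \ref{chart}(iii) and expand $R$. The terms containing some $\tilde v_i$ contribute at most $C\alpha^{1/2}\kappa_{\rho'}(y')$. The remaining term is bounded by \eqref{hh} and $|T|\le C\rho^{-\eta}$. Hence
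\[
\kappa_\rho(y)\le C\rho^{-n}\int_{B(y,2\rho)}\big(\alpha^{1/2}\kappa_{\alpha\rho}+\rho^{-4\eta}k_B\big),
\]
with $C$ independent of $\alpha$ and $\eta$.

Take the cover of Lemma \ref{cover} with parameter $40\rho$. Its balls satisfy $\sum r^{n-2}\le C_\eta\ln(1/\rho)$, and $\int_\Sigma\kappa_\rho\le C\rho^{-2}|\Sigma|\le C_\eta$. We assign each $y\notin\Sigma$ to one ball and integrate, obtaining
\[
I(\rho)\le C_1\alpha^{1/2}I(\alpha\rho)+C_{\alpha,\eta}\,\rho^{-5\eta},
\]
where $C_1$ is independent of $\alpha$ and $\eta$. Choose $\alpha$ with $C_1\alpha^{1/2}\le1/4$. Then choose $\eta\le\varepsilon/5$ with $\alpha^{-5\eta}\le2$. Since $M$ is smooth and compact, $I$ is a bounded function. So the inequality can be iterated, and \eqref{curv} follows.

\medskip
{\it Step 5. The $L^p$ bound.}

Fix a new $\eta$ with $p(1+2\eta)<2-4\eta$, and take the cover of Lemma \ref{cover} with parameter $40t$. Let $B=B(z,r)$ be one of its balls, with $h$ and $S$ as above. Fix a smooth function $\chi_0$ equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. Define
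\begin{equation}\label{fields}
X_i=c_n\,\chi_0(|h|/r)\,\n h_i
\end{equation}
on $B$, and $X_i=0$ elsewhere, with $c_n$ so small that $\sum|X_i|^2\le1$. Since $h$ is harmonic and $t\le r$, we have $e\le C(r^{-2}+|\n^2h|^2)1_B$.

We claim that \eqref{k} holds for $k=k_01_{B(z,2r)}$, where $k_0$ is either $\kappa$ or $\kappa_t$. The first case was noted in Step 2. For the second, write $\bar u=u(\cdot,t-s)/u(x,t)$ and $G=G_s(x,\cdot)$. Then
\[
w\,\mathcal R(X)\le4R(\n\bar u,X,\n G,X)+Kw|X|^2|\theta|^2 .
\]
The last term is handled by \eqref{wb} and \eqref{m}. By \eqref{A2} and \eqref{A3},
\[
|\n\bar u|+t|\Delta\bar u|\le C\bar u/t,\qquad |\n G|+t|\Delta G|\le CG\,\Xi/t,
\]
and $\bar u$ varies by a bounded factor on $B(y,2t)$. So the definition of $\kappa_t$ and \eqref{m} give
\[
\int\varphi^t_y\,R(\n\bar u,X,\n G,X)\le\frac C{t^2}\,\kappa_t(y)\sup_{B(y,2t)}w\,\Xi\le\frac C{t^2}\,\kappa_t(y)\,m_s(x,y).
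\]
The left side vanishes unless $y\in B(z,r+t)$. Integration in $y$ proves the claim.

Put $\Lambda_B^2=r^{-2}+|B|^{-1}\int_{B(z,2r)}k_0$, so that $\int(e+k)\le C\Lambda_B^2|B|$. Let $L\ge40$. We use \eqref{key} with $\lambda=L\Lambda_B$, \eqref{Z} with $\zeta=1$, and Chebyshev's inequality. The result is
\[
|\{tQ_X>CL\Lambda_B\}|\le CL^{-2}|B| .
\]
At points of $B(z,r/4)$ where $S\ge\mu I$, we have $Q\le CQ_X/\mu$. To find a suitable $\mu$, cover $B(z,r/4)$ with bounded overlap by balls $B(y,r/L)$ centered in it. Let $T$ be the matrix of Lemma \ref{chart}(ii) for such a ball. By the Poincar\'e inequality \cite{Bu},
\[
\big|B(y,r/L)\setminus\{TST^T\ge\tfrac12I\}\big|\le C\frac{r^2}{L^2}\,L^{4\eta}\int_{B(y,r/L)}|\n^2h|^2 .
\]
Where $TST^T\ge\frac12I$, we may take $\mu=cL^{-2\eta}$. Summing over the small balls, we get
\[
\big|B(z,r/4)\cap\{tQ>CL^{1+2\eta}\Lambda_B\}\big|\le CL^{-2+4\eta}|B| .
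\]
By the choice of $\eta$, this gives $\int_{B(z,r/4)}(tQ)^p\le C\Lambda_B^p|B|$. We sum over the balls of one radius $r$, using H\"older's inequality and Lemma \ref{cover}:
\[
\sum\Lambda_B^p|B|\le\Big(\sum|B|\Big)^{1-p/2}\Big(\sum\Lambda_B^2|B|\Big)^{p/2}\le Cr^{2-p}\Big(1+\int k_0\Big)^{p/2}.
\]
Since $p<2$, this is summable over the dyadic radii.

On the remaining set $\Sigma$, we apply \eqref{A3} and \eqref{A5} on balls of radius $t$ to get $\int_\Sigma|t\n^2\ln u|^2\le C$. Altogether
\[
\|tQ\|_{L^p}\le C\Big(1+\int k_0\Big)^{1/2}.
\]
For $k_0=\kappa$ this is \eqref{mb}. For $k_0=\kappa_t$ it gives \eqref{ma}, by \eqref{curv}.

\medskip
{\it Step 6. Failure for $p>2$.}

Taking products with a flat torus, we may assume $n=2$. Choose $b\in(1,2)$ with $(2-b)p>2$. On $S^2$ consider the metrics
\[
dr^2+\psi_j(r)^2d\vartheta^2,\qquad \psi_j=b^{-1}\sin r+(1-b^{-1})\,j^{-1}\tanh(j\sin r),\qquad 0\le r\le\pi .
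\]
They are smooth, have nonnegative curvature since $\psi_j$ is concave, and satisfy \eqref{class} uniformly.

Let $v_j=y_j(r)\cos\vartheta$ be the lowest eigenfunction of this form, with $y_j>0$ on $(0,\pi)$ and $\max y_j=1$. A fixed test function shows that the eigenvalues $\mu_j$ are bounded. We have
\[
y_j''+\frac{\psi_j'}{\psi_j}y_j'-\frac{y_j}{\psi_j^2}=-\mu_jy_j .
\]
At a maximum of $y_j$ this gives $\psi_j^{-2}\le\mu_j$, so the maxima stay away from the poles. A subsequence therefore converges in $C^2_{loc}(0,\pi)$ to a bounded nonzero solution $y$ of the same equation with $\psi=b^{-1}\sin r$. The indicial roots at $r=0$ are $\pm b$. Hence $|y''|\ge cr^{b-2}$ near $0$, and $\int|y''|^pr\,dr=\infty$. By Fatou's lemma, $\|\n^2v_j\|_{L^p}$ is unbounded.

The positive solutions $u=2\pm e^{-\mu_jt}v_j$ satisfy $\pm e^{-\mu_j}\n^2v_j=\n^2u\ge-3Qg$ at $t=1$. So $\|Q(\cdot,1)\|_{L^p}$ is unbounded as well. This finishes the proof of Theorem \ref{main}. \qed

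\section{proof of Theorems \ref{four} and \ref{point}}

{\it Step 1. A pointwise bound in a harmonic chart.}

Assume only $\Ric\ge-K$ and $\diam M\le D$. Let $t\le t_0$ and $\lambda\ge1$. We show that there is a function $N\ge0$, with $\|N\|_{L^q}\le C\|\kappa\|_{L^q}$ for $q=2$ and $q=\infty$, such that
\begin{equation}\label{loc}
tQ(z,t)\le C\lambda+N(z)/\lambda\qquad\text{whenever }r_h(z)>1/\lambda .
\end{equation}

Let $h$ be a harmonic chart of radius $1/\lambda$ at $z$, and let $\rho=\frac1{10}\min\{t,1/\lambda\}$. We use the variables $\xi=h/\rho$ and $\tau=(t'-t)/\rho^2$, and the cylinders $\Omega_j=\{|\xi|<j,\ -j^2<\tau\le0\}$. On $\Omega_3$, the function $U=u/u(z,t)$ satisfies
\[
U_\tau=g^{ij}U_{ij},\qquad |\partial g^{ij}|\le C\rho\lambda,\qquad |\ln U|\le C\rho/t,
\]
where subscripts are partial derivatives. Apply the Schauder estimate to $U-1$, and the $L^{n+2}$ estimate to the differentiated equation \cite{LSU}. This yields
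\begin{equation}\label{sch}
\|\partial U\|_{L^\infty(\Omega_2)}+\|\partial^2U\|_{L^\infty(\Omega_2)}+\|\partial^3U\|_{L^{n+2}(\Omega_2)}\le C\rho/t .
\end{equation}
In the chart $h$ we have $\n^2\ln u=\rho^{-2}\partial^2\ln U+O(\lambda/t)$. So if $\lambda\ge1/t$, then \eqref{loc} holds with $N=0$.

Let $\lambda<1/t$, so that $\rho=t/10$. For a unit vector $a\in\R^n$ put $W=(\ln U)_{aa}$ and $H_{ij}=U_{ij}/U$. We differentiate $(\ln U)_\tau=g^{ij}H_{ij}$ twice and drop a nonnegative term:
\[
W_\tau\ge\partial_i(g^{ij}W_j)+\big(2g^{ij}(\ln U)_i-\partial_ig^{ij}\big)W_j+\partial_a\big(g^{ij}_aH_{ij}\big)+g^{ij}_a\,\partial_aH_{ij}.
\]
By \eqref{sch}, the drift is bounded, and $\|g^{ij}_aH_{ij}\|_{L^\infty}+\|g^{ij}_a\partial_aH_{ij}\|_{L^{n+2}}\le Ct\lambda$. The local maximum principle \cite{LSU} gives $\sup_{\Omega_1}W_-\le C\|W_-\|_{L^2(\Omega_2)}+Ct\lambda$. In terms of $Q$,
\[
tQ(z,t)\le C\lambda+C\Big(\fint_{\Omega_2}(tQ)^2\Big)^{1/2}.
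\]
Define $X_i$ by \eqref{fields} with $r=1/\lambda$. Then $e\le C\lambda^2$, and $Q\le CQ_X$ on $\Omega_2$. At each time $t'\in[t-t^2,t]$ apply \eqref{key} with $k=\kappa$, and \eqref{Z} with $\zeta=\exp(-d(z,\cdot)/t)$. By volume doubling, $\int\zeta^2\le C|B(z,t)|$, so $\fint_{B(z,t)}Z^2\le C\lambda^2$. The spatial section of $\Omega_2$ lies between $B(z,t/10)$ and $B(z,t)$. Hence \eqref{loc} holds with
\[
N(z)^2=C\fint_{t-t^2}^t\fint_{B(z,t)}(\mathcal K_{t'}\kappa)^2\,dt',
\]
where $\mathcal K_{t'}$ is the operator $\mathcal K$ at time $t'$. The bounds on $N$ follow from those on $\mathcal K$ and from volume doubling.

\medskip
{\it Step 2. Theorem \ref{four} and Theorem \ref{point}(a).}

Theorem \ref{point}(a) is \eqref{loc} with $\lambda=2/r_0$ and $\kappa\le K$. Under the hypotheses of Theorem \ref{four}, Jiang and Naber \cite[Section 1.1]{JN} proved that $\int|R|^2\le C$ and $|\{r_h\le r\}|\le Cr^4$. So \eqref{loc} gives, for $\lambda\ge1$,
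\[
|\{tQ>C\lambda\}|\le|\{r_h\le1/\lambda\}|+|\{N>\lambda^2\}|\le C\lambda^{-4}.
\]
Smaller values of $\gamma$ are covered by $|M|\le C$.

\medskip
{\it Step 3. Theorem \ref{point}(b).}

Take $\eta=1/100$ and $r=r_0/16$. If $\delta_n$ is small, then $B(z,r)$ is good by \cite{Co}. Let $h$ be its harmonic map. In this step constants may depend on $r_0$ and $\gamma$.

If $v=P_s\varphi$ with $\varphi\ge0$, then \eqref{ham} implies $\n^2v+\gamma vg/s\ge0$. Consequently
\begin{equation}\label{lin}
|\n^2v|\le\partial_sv+2n\gamma v/s .
\end{equation}
Let $\chi$ be a Cheeger-Colding cutoff supported in $B(z,2r)$ and equal to $1$ on $B(z,r)$. Then
\[
\chi h_i=P_1(\chi h_i)-\int_0^1P_s\psi\,ds,\qquad\psi=\Delta(\chi h_i).
\]
Here $|\psi|\le C$, and $\psi=0$ on $B(z,r)$. So $P_s|\psi|\le Cs$ on $B(z,r/2)$, by \eqref{A1}. Applying \eqref{lin} to the positive and negative parts of $\psi$, we get
\[
\int_0^1|\n^2P_s\psi|\,ds\le P_1|\psi|+C\le C\qquad\text{on }B(z,r/2).
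\]
Likewise \eqref{lin} and \eqref{A3} give $|\n^2P_1(\chi h_i)|\le C$. Thus $|\n^2h|\le C$ on $B(z,r/2)$.

Let $T$ be the matrix of Lemma \ref{chart}(ii) for $B(z,\rho)$. The oscillation of $TST^T$ on this ball is at most $C\rho^{1-2\eta}$. For a definite small $\rho$ we therefore have $|TST^T-I|\le1/10$ there. Since $h$ is injective, $Th$ is a harmonic chart on $B(z,\rho)$. By lifting segments we see that its image contains the Euclidean ball of radius $\rho/2$. In this chart $(g^{ij})=TST^T$, which has bounded gradient. Hence $r_h(z)\ge c$. \qed

\section{appendix}

We first recall the heat kernel estimates. They hold for $0<s,t,\rho\le1$, with constants depending on $n,K,D$. Write $d=d(x,y)$. By \cite{LY},
\begin{equation}\label{A1}
\frac{c}{|B(x,\sqrt s)|}e^{-d^2/3s}\le G_s(x,y)\le\frac{C}{|B(x,\sqrt s)|}e^{-d^2/5s}.
\end{equation}
Hamilton \cite[Theorem 1.1, Lemma 4.1]{Ha} showed that if $0<u\le A$, then $t|\n\ln u|^2$ and $t\Delta u/u$ are at most $C(1+\ln(A/u))$. Also $t\Delta u/u\ge-C$ by \cite{LY}. Applied to $G$ on $[s/2,s]$, these give
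\begin{equation}\label{A2}
|\n\ln G_s|^2+\frac{|\Delta G_s|}{G_s}\le\frac Cs\Big(1+\frac{d^2}s\Big).
\end{equation}
Every positive solution satisfies
\begin{equation}\label{A3}
|\n u|\le\frac Ct\,u,\qquad|\Delta u|\le\frac C{t^2}\,u,\qquad|\n\Delta u|\le\frac C{t^3}\,u,\qquad\Delta\ln u\ge-\frac Ct .
\end{equation}
The first three follow from \eqref{A2} and $d\le D$, on writing $u$ and $\Delta u$ as $P_{t/2}$ of their values at time $t/2$. The last is Zhang's estimate \cite{Z}. It follows from the first by the maximum principle on $[t/2,t]$, since
\[
(\partial_t-\Delta-2\n\ln u\cdot\n)\Delta\ln u\ge\tfrac2n(\Delta\ln u)^2-2K|\n\ln u|^2 .
\]
From \eqref{A1}, \eqref{A2} and volume doubling we have, for each $L$,
\begin{equation}\label{A4}
\big(G_s+\sqrt s\,|\n G_s|\big)e^{Ld/\sqrt s}\le C_L\Gamma_s,\qquad\int\Gamma_s\,dx+\int\Gamma_s\,dy\le C .
\end{equation}
Bochner's formula with a Lipschitz cutoff gives
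\begin{equation}\label{A5}
\int_{B(y,\rho)}|\n^2v|^2\le C\int_{B(y,2\rho)}\big(\rho^{-2}|\n v|^2+(\Delta v)^2\big).
\end{equation}
Applying this to $G_s$ on balls of radius $\sqrt s$ and summing, we obtain
\begin{equation}\label{A6}
\sqrt s\,\|\n P_sv\|_{L^1}+s\,\|\n^2P_sv\|_{L^1}\le C\|v\|_{L^1}.
\end{equation}

Next come the geometric facts. Given $0<\eta\le1/100$, let $\delta=\delta(n,\eta)\le\eta$ be small. We call $B(z,r)$ \emph{good} if $r\le1$, $Kr^2\le\delta$, and $B(z,8r)$ is within Gromov-Hausdorff distance $\delta r$ of the Euclidean ball of the same radius.

\begin{lemma}\label{chart}
For a good ball $B(z,r)$ there is a harmonic map $h:B(z,2r)\to\R^n$, with $h(z)=0$ and Gram matrix $S=(\langle\n h_i,\n h_j\rangle)$, having the following properties.

(i) $|\n h|\le C_n$ and $\fint_{B(z,2r)}|\n^2h|^2\le r^{-2}$. On $B(z,r)$ the map $h$ is injective, and $\big||h|-d(z,\cdot)\big|\le r/10$.

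(ii) For $y\in B(z,r/4)$ and $\rho\le r/40$ there is a matrix $T$ with $|T|\le C_n(r/\rho)^\eta$ and $\fint_{B(y,\rho)}|TST^T-I|\le\eta$. On $B(y,10\rho)$, the map $Th$ is an $\eta\rho$-Gromov-Hausdorff approximation to a Euclidean ball, and $|\n(Th)|\le C_n$.

(iii) Let $\alpha\le1/10$ and $\eta\le\eta(n,\alpha)$. With $y,\rho,T$ as in (ii), suppose that $|\n v|+\rho|\Delta v|\le1$ on $B(y,2\rho)$, and let $y'\in B(y,3\rho/2)$. Then $v=c\cdot Th+\tilde v$, where $c\in\R^n$, $|c|\le1$, and
\[
|\n\tilde v|+\alpha\rho|\Delta\tilde v|\le C_n\alpha^{1/2}\quad\text{on }B(y',2\alpha\rho).
\]
\end{lemma}

\begin{proof}
Take for $h$ a splitting map of \cite{CC1}. Its injectivity and (ii) are the canonical Reifenberg theorem and the transformation theorem; see \cite[Theorems 7.2 and 7.10]{CJN} and the proof of the latter.

For (iii), rescale to $\rho=1$ and consider a sequence of counterexamples with $\eta\to0$. A subsequence of the balls converges to a Euclidean ball, and $Th-Th(y)$ converges to the coordinate map. By the stability of the Laplacian \cite[Theorem 4.4]{AH}, $v-v(y)$ subconverges to a $1$-Lipschitz function $v_\infty$ with $|\Delta v_\infty|\le1$. Its $C^{1,1/2}$ norm on the ball of radius $1.9$ is at most $C_n$. Let $c$ be its gradient at the limit of the points $y'$. Far along the sequence, $\tilde v=v-c\cdot Th$ has oscillation at most $C_n\alpha^{3/2}$ on $B(y',4\alpha)$, and $|\Delta\tilde v|\le1$. The gradient estimate for the Poisson equation under a lower Ricci bound gives
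\[
\sup_{B(y',2\alpha)}|\n\tilde v|\le C_n\big(\alpha^{-1}\operatorname{osc}\tilde v+\alpha\sup|\Delta\tilde v|\big)\le C_n\alpha^{1/2}.
\]
This is a contradiction.
\end{proof}

\begin{lemma}\label{cover}
Assume \eqref{class}. There are $r_*>0$ and $C$, depending on $n,K,D,v_0,\eta$, with the following property. For each $\rho\le r_*$, the manifold $M$ is covered by a set $\Sigma$ and by balls $B(z,r/4)$, where $B(z,r)$ is good and $r=2^{-j}r_*\ge\rho$ for some $j\ge0$. The $\rho$-neighborhood of $\Sigma$ has volume at most $C\rho^2$. For each $r$, the balls $B(z,2r)$ have overlap at most $C$ and total volume at most $Cr^2$.
\end{lemma}

\begin{proof}
Fix small $\epsilon$ and $r_1$. Consider the points $z$ at which no ball $B(z,s)$, $8r\le s<r_1$, is $\epsilon s$-close to a ball about the vertex of a cone splitting off $\R^{n-1}$. By \cite[Theorem 1.7]{CJN}, their $8r$-neighborhood has volume at most $Cr^2$. A half-space is not a noncollapsed limit \cite[Theorem 6.2]{CC2}. So at every other point one of these balls is nearly Euclidean. Then $B(z,r)$ is good, by \cite{Co} and the Bishop-Gromov inequality.

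Put $r_*=r_1/16$. For each $r=2^{-j}r_*\ge\rho$, consider the points at which $r$ is the largest good radius of this form, and choose a maximal $r/4$-separated set among them. Let $\Sigma$ consist of the points at which none of these radii is good. The volume bounds follow from the previous paragraph.
\end{proof}

\end{document}
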